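\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\KC}{S^3\smallsetminus K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
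\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}

\title[Spirals and cones]{Spirals and cones: a short proof of the
concordance formula for bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lipshitz--Ozsv\'ath--Thurston correspondence computes the bordered Floer
homology of a knot complement from the knot Floer complex. Guth and Kang
extended it to morphisms, and proved that it takes the map of a concordance
to the map of the concordance complement. We give a short proof of their
theorem. We write the bordered invariant as a mapping cone, and read off the
correspondence of morphisms, with its one-dimensional ambiguity, from the
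resulting exact sequence. The formula for concordances then follows from the
pairing theorem with twisted coefficients, once that pairing has been
evaluated on a solid torus and on the complements of the unknot and the
trefoil.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A knot $K\subset S^3$ has two closely related invariants in Heegaard Floer
theory. One is the knot Floer complex $\CFK_\cR(K)$, a finitely generated
free bigraded complex over
\[
\cR=\F[U,V]/(UV),\qquad \F=\F_2 .
\]
The other, which depends on a framing $n$, is the type D structure
$\CFD(\KC)$ over the torus algebra $\cA$. Lipshitz, Ozsv\'ath and Thurston
\cite[Chapter 11]{LOT} gave an explicit rule for passing from the first to
the second, and the rule can be reversed \cite{KWZ}.

Both invariants also see concordances. Let $Z\subset S^3\times I$ be a
concordance from $K$ to itself, and let $a\subset Z$ be an arc joining the
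two copies of a basepoint of $K$. Zemke \cite{ZemTQFT} assigns to $(Z,a)$ an
endomorphism $F^\cR_{Z,a}$ of $\CFK_\cR(K)$, and Guth \cite{Guth} assigns to
its complement an endomorphism $F^D_{Z,a}$ of $\CFD(\KC)$. Guth and Kang
\cite{GK26} proved that the first map determines the second.

To state their result, write $\End_\cR$ and $\End^\cA$ for algebras of
homotopy classes of endomorphisms. Setting $(U,V)=(1,0)$ or $(0,1)$ in
$\CFK_\cR(K)$ gives two complexes with one-dimensional homology. A
homogeneous endomorphism is \emph{locally symmetric} if it acts on these two
homology groups by the same scalar.\footnote{This is the condition used in
\cite[Section 9.3]{GK26}. In the definition in Section 6.3 of that paper,
the maps $f_U$ and $f_V$ are to be read with $U=1$ and $V=1$, respectively.}
Such endomorphisms span a subalgebra $\End^{ls}_\cR$.

\begin{introthm}[Guth--Kang]\label{thm:A}
For every knot $K$ and every framing, there are a central element
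$\theta_K\in\End^\cA(\CFD(\KC))$ with $\theta_K^2=0$ and an isomorphism of
algebras
\[
\Omega\colon \End^{ls}_\cR(\CFK_\cR(K))\longrightarrow
\End^\cA(\CFD(\KC))/\langle\theta_K\rangle ,
\]
both given by explicit combinatorial formulas. On classes of even Maslov
degree, $\Omega$ lifts canonically to $\End^\cA(\CFD(\KC))$.

After reparametrizing $\CFD(\KC)$ by one fixed homotopy equivalence, we have
\[
\Omega(F^\cR_{Z,a})=F^D_{Z,a}\quad\text{in }\End^\cA(\CFD(\KC))
\]
for every self-concordance $(Z,a)$ of $K$. In particular, $F^D_{Z,a}$ is
independent of the choices made in its definition, and can be computed from
$F^\cR_{Z,a}$.
\end{introthm}

Their main application is to satellites.

\begin{introthm}[Guth--Kang]\label{thm:B}
Let $P\subset S^1\times D^2$ be a pattern. From a finitely generated free
model for $\CFK_\cR(K)$, a representative of $F^\cR_{Z,a}$, and a finite
bounded model for $\CFDA((S^1\times D^2)\smallsetminus P)$, one can compute
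the map of the satellite concordance $P(Z,a)$ on $\CFK_\cR(P(K))$, up to
homotopy and conjugation.
\end{introthm}

The proof in \cite{GK26} rebuilds $\CFK_\cR(K)$ from the large surgeries on
$K$ using hypercubes and mapping telescopes, and computes the maps between
these surgeries by counting triangles. It then removes a doubling with the
classification of complexes over $\cR$, and identifies $\theta_K$ using
immersed curves. The proof given here needs none of this. It has two steps.

The first is algebraic. We introduce two infinite type D structures, a
\emph{spiral} $B$ carrying an action of $\cR$ and a \emph{line} $Q$, for
which
\[
\CFD(\KC)\simeq\Cone\bigl(Q\to B\otimes_\cR\CFK_\cR(K)\bigr).
\]
The morphisms among $B$ and $Q$ can be found by hand. The first half of
Theorem~\ref{thm:A} then reduces to the fact that two explicit subspaces of
$\F[U^{\pm1}]\times\F[V^{\pm1}]$ meet in a line and span a hyperplane.

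The second step uses a triply pointed bordered diagram for the core of a
solid torus. Pairing with it gives a functor $\cG$ from type D structures to
complexes over $\cR$, which takes $F^D_{Z,a}$ to $F^\cR_{Z,a}$. We use
twisted coefficients, so that $\cG$ returns one copy of the knot Floer
complex rather than two. We never compute the bordered module of the
diagram. The functor kills $Q$, so only $\cG(B)$ matters, and the unknot and
the trefoil tell us enough about $\cG(B)$.

From Floer theory we import the Lipshitz--Ozsv\'ath--Thurston rule for
objects, the pairing theorem and its compatibility with handle maps, and
standard properties of gradings, twisted coefficients and link cobordism
maps. No result of \cite{GK26} is used. That paper reaches
Theorem~\ref{thm:A} by comparing $\Omega$ with a cobordism map $\Lambda$
defined in \cite{GK24}. We bypass $\Lambda$ and make no claim about it.

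\begin{rem}
Several ingredients come from earlier work. The module $B\otimes_\cR C$ is
an untruncated form of the basis-free model of \cite[Theorem 11.36]{LOT},
without its $\rho_{123}$ term, and $\Omega$ follows the recipe of
\cite[Section 6.3]{GK26} on this model. The cone is an algebraic version of
the handle attachment of Kotelskiy, Watson and Zibrowius \cite{KWZ}, and the
exact sequence is the one suggested by mirror symmetry for nodal curves
\cite{LP}. Infinite type D structures for knot complements also appear in
\cite{Lee}. The use of a triply pointed diagram is due to Kang \cite{Kang},
and the tubing argument after Theorem~\ref{thm:pairing} is adapted from
\cite{GK24}. The Koszul complex in Proposition~\ref{prop:GL} is what remains
of the telescopes of \cite[Section 2]{GK26}, where a version of
Lemma~\ref{lem:triangular} also appears.
\end{rem}

\subsection*{Note on AI use}
This paper was written by Claude, an AI model.

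\subsection*{Organization}
Section~\ref{sec:spiral} defines the spiral and the line and computes the
morphisms between them. Section~\ref{sec:cone} constructs the cone model,
the map $\Omega$ and the class $\theta_K$. Section~\ref{sec:G} studies the
functor $\cG$, and Section~\ref{sec:proofs} deduces the two theorems.

\section{Spirals and lines}\label{sec:spiral}

This section fixes conventions and contains the one calculation with type D
morphisms that we need.

\subsection{Conventions}
The algebra $\cA$ has idempotents $\iota_0,\iota_1$. It is generated by
$\rho_1,\rho_3\in\iota_0\cA\iota_1$ and $\rho_2\in\iota_1\cA\iota_0$,
subject to $\rho_2\rho_1=\rho_3\rho_2=0$. We identify a type D structure
with the associated differential left $\cA$-module, write $\delta$ for its
differential, and allow infinitely many generators.

Fix the framing $n$ throughout. Our objects carry an Alexander grading
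$A\in\Z$ and a parity in $\Z/2$. Differentials preserve $A$ and are odd. We
set
\[
A(U)=-1,\quad A(V)=1,\quad A(\rho_1)=n,\quad A(\rho_2)=0,\quad A(\rho_3)=-1,
\]
with $\rho_1,\rho_3$ odd and $U,V,\rho_2$ even. On $\CFK_\cR(K)$ the parity
is the Maslov grading modulo $2$. On $\CFD(\KC)$ both gradings are
reductions of the grading of \cite{LOT}, and the parity is given by
intersection signs; see \cite{Pet,HLW}. The symbols $\Mor$ and $\Hom$ denote
complexes of \emph{finite sums of homogeneous maps}, which is no restriction
for finitely generated objects. We write $\sim$ for homotopy and put
$\fm=(U,V)$.

By a \emph{knot complex} we mean $C=\widetilde C/UV$, where $\widetilde C$
is a finitely generated free model over $\F[U,V]$ for the knot Floer complex
of a knot, and is reduced, that is,
$\partial\widetilde C\subset\fm\widetilde C$. Any model over $\cR$ can be
reduced by cancellation, and any two reduced models are isomorphic. So
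$\widetilde C$ is needed only in proofs.

\begin{lem}\label{lem:triangular}
The complex $\widetilde C$ has a homogeneous basis in which $\partial$ is
strictly triangular.
\end{lem}

\begin{proof}
In a homogeneous basis write $\partial=\sum U^iV^j\partial_{ij}$, with
$\partial_{00}=0$. For the grading $\frac12(\gr_w+\gr_z)$, in which $U$, $V$
and $\partial$ have degree $-1$, the matrix $\partial_{ij}$ has degree
$i+j-1$. Thus each $\partial_{ij}$ raises this grading, except that
$\partial_{10}$ and $\partial_{01}$ preserve it. These two commute and
square to zero, by the quadratic terms of $\partial^2=0$. Hence all
sufficiently long products of the $\partial_{ij}$ vanish, and these matrices
can be made strictly triangular simultaneously.
\end{proof}

So $C$ is built from shifted copies of $\cR$ by finitely many mapping cones.
By the five lemma, a natural comparison map that is an equivalence for $\cR$
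is then one for $C$. We call this argument \emph{induction on the basis}.

\subsection{The two type D structures}

\begin{defn}
The \emph{spiral} $B$ is the type D structure
\[
\cdots\xra{\rho_{23}}v_2\xra{\rho_{23}}v_1\xla{\rho_1}x
\xra{\rho_3}h_1\xra{\rho_{23}}h_2\xra{\rho_{23}}\cdots ,
\]
with $x$ in idempotent $\iota_0$ and the other generators in $\iota_1$. The
\emph{line} $Q$ has generators $q_i$ in idempotent $\iota_1$, for $i\in\Z$,
with $\delta q_i=\rho_{23}q_{i+1}$. All generators are even, and $A(x)=0$,
$A(h_i)=A(q_i)=i$, $A(v_i)=1-n-i$.
\end{defn}

Put $h_0=\rho_2x$, $h_i=0$ for $i<0$, and $v_i=0$ for $i\le0$. Then
$\delta h_i=\rho_{23}h_{i+1}$ and $\delta v_i=\rho_{23}v_{i-1}$ hold for all
$i\in\Z$. It follows that $\cR$ acts on $B$, and $\F[T^{\pm1}]$ on $Q$, by
the chain maps
\[
Uh_i=h_{i-1},\qquad Vv_i=v_{i-1},\qquad Ux=Vx=Uv_i=Vh_i=0,
\qquad Tq_i=q_{i+1}.
\]
Let $\cR^\infty=\F[U^{\pm1}]\times\F[V^{\pm1}]$. We regard $\cR$ and
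$\F[T^{\pm1}]$ as subrings of $\cR^\infty$ through
\[
r\mapsto\bigl(r(U,0),\,r(0,V)\bigr),\qquad T\mapsto(U^{-1},V).
\]
Define a degree zero map $\alpha\colon\cR^\infty\to\Mor(Q,B)$ by
\[
\alpha(U^k,0)\,q_i=h_{i-k},\qquad \alpha(0,V^k)\,q_i=v_{1-n-i-k}.
\]
Its values are chain maps, and $\alpha(rsc)=r\circ\alpha(s)\circ c$ for
$r\in\cR$, $s\in\cR^\infty$ and $c\in\F[T^{\pm1}]$.

\begin{lem}\label{lem:four}
The maps
\[
\F[T^{\pm1}]\to\Mor(Q,Q),\qquad \alpha\colon\cR^\infty\to\Mor(Q,B),\qquad
\cR\to\Mor(B,B)
\]
are quasi-isomorphisms, and $\Mor(B,Q)$ is acyclic.
\end{lem}

\begin{proof}
Regard a graded $\F[T]$-module $M$ as a type D structure in idempotent
$\iota_1$, with $\delta m=\rho_{23}Tm$. Then $\Mor(M,M')$ is the cone of
$\varphi\mapsto T\varphi+\varphi T$ on $\Hom_\F(M,M')$, so its homology is
$\Hom_{\F[T]}(M,M')\oplus\Ext^1_{\F[T]}(M,M')$. Three examples are $Q$, the
span $H$ of $h_1,h_2,\dots$, and the span $W$ of $v_1,v_2,\dots$. As graded
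modules, $H$ is free on $h_1$, while $Q$ and $W$ are divisible and hence
injective. This already gives the claim about $\Mor(Q,Q)$.

A morphism from $M$ to $B$ takes values in
$\iota_1B=W\oplus\rho_{23}W\oplus H^+\oplus\rho_{23}H$, where $H^+$ is the
span of $h_0,h_1,\dots$. The differential maps $H^+$ isomorphically onto
$\rho_{23}H$, and $\rho_{23}y=\delta(Uy)$ for $y\in H^+$. Therefore
\begin{equation}\label{eq:intoB}
\Mor(M,B)\cong\Mor(M,W)\oplus
\Cone\bigl(\varphi\mapsto\varphi+U\varphi T\ \text{ on }\Hom_\F(M,H^+)\bigr).
\end{equation}
Take $M=Q$. The first summand has homology
$\Hom_{\F[T]}(Q,W)=\alpha(\F[V^{\pm1}])$. The second computes $\Hom$ and
$\Ext^1$ over $\F[U]$, with $U$ acting on $Q$ as $T^{-1}$. Since $H^+$ is
injective over $\F[U]$, its homology is $\alpha(\F[U^{\pm1}])$. This proves
the claim about $\Mor(Q,B)$.

Let $B_0\subset B$ be the substructure generated by $x$, $H$ and $v_1$, so
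that $B/B_0=W/v_1$. For every $M$, the complex $\Mor(B_0,M)$ is acyclic.
Indeed, it is the cone of the map
\[
\Mor(H,M)\oplus\Mor(v_1,M)\longrightarrow
\Mor(x,M)=\rho_3M\oplus(\rho_1M\oplus\rho_{123}M)
\]
given by $\varphi\mapsto\rho_3\varphi(h_1)+\rho_1\varphi(v_1)$. The first
summand maps quasi-isomorphically to $\rho_3M$, because $H$ is free on
$h_1$, and the second maps isomorphically to the rest. In particular
$\Mor(B,Q)\simeq\Mor(W/v_1,Q)$. This is acyclic, because $W/v_1$ is torsion
and $Q$ is torsion-free and injective.

Finally, $\cR\to\Mor(B,B)$ restricts to $V\F[V]\to\Mor(W/v_1,B)$ and induces
$\F[U]\to\Mor(B_0,B)$ on the quotients. We check that both are
quasi-isomorphisms. For the first, $T$ is locally nilpotent on $W/v_1$, so
the second summand of \eqref{eq:intoB} is acyclic, and
$\Hom_{\F[T]}(W/v_1,W)=V\F[V]$. For the second, the previous paragraph lets
us replace the target $B$ by its quotient by $H\oplus W$, which is generated
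by $x$. The complex $\Mor(B_0,x)$ has a basis consisting of $(x\mapsto x)$
and the $(h_i\mapsto\rho_2x)$, which are the images of $1$ and the $U^i$,
together with $(v_1\mapsto\rho_2x)$ and its boundary $(x\mapsto\rho_{12}x)$.
\end{proof}

\section{The cone model and the map $\Omega$}\label{sec:cone}

We now express the Lipshitz--Ozsv\'ath--Thurston rule as a mapping cone,
first for objects and then for morphisms.

\subsection{The formula for objects}
Let $C$ be a knot complex for $K$. The complex $C/V$ has a homogeneous basis
in which the differential consists of disjoint arrows
$\partial\eta=U^\ell\eta'$, with one element $\eta_0$ left over. Likewise
$C/U$ has a basis with disjoint arrows $\partial\xi=V^\ell\xi'$ and one
element $\xi_0$ left over. Both leftover elements are even, and
$A(\xi_0)=-A(\eta_0)=\tau$, where $\tau=\tau(K)$. Put $m=2\tau-n$.

By \cite[Theorem A.11]{LOT}, $\CFD(\KC)$ is graded homotopy equivalent to
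the following \emph{finite model}. In idempotent $\iota_0$ it has
$C/\fm C$, with its gradings. Each arrow of length $\ell$ contributes a
chain
\[
\eta\xra{\rho_3}\bullet\xra{\rho_{23}}\cdots\xra{\rho_{23}}\bullet
\xra{\rho_2}\eta'
\qquad\text{or}\qquad
\xi\xra{\rho_1}\bullet\xla{\rho_{23}}\cdots\xla{\rho_{23}}\bullet
\xla{\rho_{123}}\xi'
\]
with $\ell$ new generators in idempotent $\iota_1$. There is one further
chain, with $|m|$ new generators:
\[
\begin{cases}
\ \xi_0\xra{\rho_1}\bullet\xla{\rho_{23}}\cdots\xla{\rho_{23}}\bullet
\xla{\rho_3}\eta_0 & \text{if } m>0,\\
\ \xi_0\xra{\rho_{12}}\eta_0 & \text{if } m=0,\\
\ \xi_0\xra{\rho_{123}}\bullet\xra{\rho_{23}}\cdots\xra{\rho_{23}}\bullet
\xra{\rho_2}\eta_0 & \text{if } m<0.
\end{cases}
\]

Set $L(C)=B\otimes_\cR C$ and $L(f)=\id_B\otimes f$. Let
$C^\infty=\cR^\infty\otimes_\cR C$. Its homology is free of rank one over
$\cR^\infty$, generated by the even cycle
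\[
e=e_U+e_V,\qquad e_U=U^{-\tau}\eta_0,\quad e_V=V^{-\tau}\xi_0,
\]
of Alexander degree zero. The map $\alpha$ extends to a chain map
$\alpha\colon C^\infty\to\Mor(Q,L(C))$.

\begin{defn}
The \emph{cone model} is $N(C)=\Cone\bigl(\alpha(e)\colon Q\to L(C)\bigr)$.
\end{defn}

\begin{prop}\label{prop:model}
There is an explicit graded homotopy equivalence from $N(C)$ to the finite
model. Hence $N(C)\simeq\CFD(\KC)$.
\end{prop}

\begin{proof}
As $V$ kills the $h_i$ and $U$ kills the $v_i$, the structure $L(C)$ is
generated by $x\otimes C=C/\fm C$ and the elements $h_i\eta$ and $v_i\xi$,
where $i\ge1$ and $\eta,\xi$ run over the two bases. On $C/\fm C$ we have
$\delta y=\rho_3h_1y+\rho_1v_1y$.

We use cancellation in the following form. If some generators and their
differentials together form part of a basis, they span a contractible
substructure, and the projection to the quotient is a homotopy equivalence.
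The hypothesis can be checked modulo the nilpotent ideal generated by the
$\rho_i$.

For an arrow $\partial\eta=U^\ell\eta'$ we have
$\delta(h_i\eta)=\rho_{23}h_{i+1}\eta+h_{i-\ell}\eta'$. Cancel the
$h_i\eta$ with $i>\ell$. This kills $h_i\eta'$ for $i\ge1$. Since
$h_0\eta'=\rho_2\eta'$, the elements $h_1\eta,\dots,h_\ell\eta$ form the
required chain.

For an arrow $\partial\xi=V^\ell\xi'$ we have
$\delta(v_i\xi)=\rho_{23}v_{i-1}\xi+v_{i-\ell}\xi'$. Cancel the $v_i\xi$
with $i>\ell$. This imposes $v_1\xi'=\rho_{23}v_\ell\xi$ and kills the other
$v_i\xi'$, so $v_1\xi,\dots,v_\ell\xi$ form the required chain.

After shifting the indices of $Q$ by $\tau$, the remaining part of the
differential is
\[
\delta q_i=\rho_{23}q_{i+1}+h_i\eta_0+v_{m+1-i}\xi_0 .
\]
If $m\ge0$, cancel every $q_i$. This imposes $h_i\eta_0=v_{m+1-i}\xi_0$ for
all $i\in\Z$. For $m>0$ the elements $v_1\xi_0,\dots,v_m\xi_0=h_1\eta_0$
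survive, and for $m=0$ we get $v_1\xi_0=\rho_2\eta_0$ and $h_1\eta_0=0$. If
$m<0$, cancel all the $q_i$ except $q_{m+1},\dots,q_0$. Then
$v_1\xi_0=\rho_{23}q_{m+1}$, $h_1\eta_0=0$ and $\delta q_0=\rho_2\eta_0$. In
each case we obtain the last chain of the finite model.
\end{proof}

\subsection{The formula for morphisms}
Let $C,C'$ be knot complexes, with cycles $e,e'$. For $c\in\F[T^{\pm1}]$,
$f\in\Hom_\cR(C,C')$ and $\gamma\in(C')^\infty$, define
\[
(c,f,\gamma)=\begin{pmatrix}c&0\\ \alpha(\gamma)&L(f)\end{pmatrix}
\colon\ N(C)=Q\oplus L(C)\longrightarrow Q\oplus L(C')=N(C').
\]
Multiplying matrices gives
\begin{align}
d(c,f,\gamma)&=\bigl(0,\ df,\ \partial\gamma+f(e)+ce'\bigr),\label{eq:d}\\
(c',f',\gamma')\circ(c,f,\gamma)
&=\bigl(c'c,\ f'f,\ f'(\gamma)+c\gamma'\bigr).\label{eq:comp}
\end{align}

\begin{lem}\label{lem:triples}
The inclusion of the complex of triples in $\Mor(N(C),N(C'))$ is a
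quasi-isomorphism.
\end{lem}

\begin{proof}
Filter both complexes by matrix entries: first the lower left entry, then
the diagonal, then the upper right entry. On each of the four entries the
inclusion is a quasi-isomorphism, by Lemma~\ref{lem:four} and induction on
the bases of $C$ and $C'$.
\end{proof}

For a chain map $f$, define $\loc(f)\in\cR^\infty$ by $[f(e)]=\loc(f)[e']$.
The triples $(0,0,\gamma)$ form a subcomplex, so \eqref{eq:d} yields an
exact sequence
\begin{equation}\label{eq:ses}
0\to\coker\kappa\to H_*\Mor(N(C),N(C'))\to\ker\kappa\to0,
\end{equation}
where
\[
\kappa\colon\F[T^{\pm1}]\oplus H_*\Hom_\cR(C,C')\to\cR^\infty,\qquad
\kappa(c,f)=c+\loc(f).
\]
Write $\res[(c,f,\gamma)]=[f]$. By \eqref{eq:comp}, $\res$ respects
composition. An element of $\ker\kappa$ is determined by $f$, so
$\ker(\res)=\coker\kappa$. This subspace is odd, since $H_*((C')^\infty)$ is
even and $Q$ is shifted in the cone. Hence
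\begin{equation}\label{eq:even}
\res\text{ is injective on even classes.}
\end{equation}

\begin{defn}
If $\loc(f)\in\F$, choose $\gamma$ with $\partial\gamma=f(e)+\loc(f)e'$ and
set
\[
\Omega(f)=\bigl[(\loc(f),f,\gamma)\bigr].
\]
This class is well defined modulo $\coker\kappa$. When $f$ is even we take
$\gamma$ odd, so that $\Omega(f)$ is the unique even class with
$\res\Omega(f)=[f]$. For $C=C'$, set $\theta_K=[(0,0,e_U)]$.
\end{defn}

\begin{prop}\label{prop:algebra}
The class $\theta_K$ is nonzero and central, and $\theta_K^2=0$. The
sequence
\[
0\to\F\theta_K\to\End^\cA(N(C))\xra{\res}\End^{ls}_\cR(C)\to0
\]
is exact, and $\Omega$ is inverse to the induced isomorphism of algebras.
\end{prop}

\begin{proof}
Over a field of characteristic $2$, the trace of a chain map equals its
trace on homology. Applying this over $\F(U)$ and $\F(V)$ shows that
$\loc(f)$ is the trace of the matrix of $f$. In particular $\loc(f)\in\cR$.
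Since $\loc(r\cdot\id)=r$, the image of $\loc$ is exactly $\cR$.

For homogeneous $f$, the element $\loc(f)$ is $0$, $1$, $U^k$ or $V^k$. It
lies in $\F$ exactly when its values at $(1,0)$ and $(0,1)$ agree. Thus
$\End^{ls}_\cR(C)=\loc^{-1}(\F)$.

Now $T^k=(U^{-k},V^k)$, so $\F[T^{\pm1}]\cap\cR=\F$. Therefore $\res$
identifies $\ker\kappa$ with $\End^{ls}_\cR(C)$. The image of $\kappa$ is
$\F[T^{\pm1}]+\cR$, which is spanned by $(1,1)$ and all $(U^k,0)$ and
$(0,V^k)$ with $k\ne0$. So $\coker\kappa$ is one-dimensional, spanned by
$(1,0)$, which corresponds to $\theta_K$. The exact sequence is thus
\eqref{eq:ses}, and $\res\circ\,\Omega=\id$ by construction.

If $(c,f,\gamma)$ is a cycle, then $c=\loc(f)\in\F$ and
$[f(e_U)]=c[e_U]$. By \eqref{eq:comp}, its product with $\theta_K$ in either
order is $c\,\theta_K$. Hence $\theta_K$ is central. Taking $c=0$ gives
$\theta_K^2=0$.
\end{proof}

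\begin{rem}
When $n=2\tau$, the class $\theta_K$ is represented on the finite model by
the morphism $\xi_0\mapsto\rho_{12}\eta_0$, which vanishes on the other
basis elements. The projection of Proposition~\ref{prop:model} intertwines
the two morphisms up to the homotopy $v_1\xi_0\mapsto\rho_2\eta_0$. So
$\theta_K$ is the class called $\theta^-_K$ in \cite[Section 10]{GK26}.
\end{rem}

\section{The functor $\cG$}\label{sec:G}

In this section we construct a functor from type D structures to complexes
over $\cR$. We evaluate it first on the maps $F^D_{Z,a}$ and then on the
maps $L(f)$. Concordances may now join two different knots.

Recall from \cite{Guth} how $F^D_{Z,a}$ is defined. The arc $a$ and the
framing identify the side boundary of the complement of $Z$ with
$T^2\times I$. One builds the complement from its incoming end by attaching
$1$-, $2$- and $3$-handles in the interior, and composes the bordered handle
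maps with the maps for the intervening Heegaard moves. Modulo $2$, the index
of a bigon or triangle is determined by the intersection signs at its
corners and the parities of its Reeb chords. So each of these maps, and
hence $F^D_{Z,a}$, has a definite parity.

\subsection{A twisted pairing}
Start with the genus one bordered diagram for the solid torus that fills
$\KC$ to $S^3$, and call its boundary basepoint $p$. Place basepoints $w,z$
in the interior, next to each other on opposite sides of the $\beta$-circle.
Add an $\alpha$-circle enclosing $w$ and $z$ and a $\beta$-circle parallel
to the boundary, and push a finger of the first across the second. The
resulting diagram $\bX$ represents the core of the solid torus, together
with a free basepoint $p$.

Each new circle bounds a region containing $w$ and $z$. Let $D$ be the
difference of these two regions. Every provincial periodic domain that
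misses $w$ or $z$ is a multiple of $D$, and $D$ has multiplicities of both
signs. Choose a point $o$ at which $D$ has multiplicity one. Let $\cX$ be
the type A module of $\bX$ over $\cR[t^{\pm1}]$, which counts curves missing
$p$ with weight
\[
U^{n_w}V^{n_z}t^{n_o}.
\]
As in \cite{LOT}, we label $w$ and $z$ so that a periodic domain with
boundary $\rho_{23}$, which represents a meridian disk, has $n_w-n_z=1$.
Then $\cX$ is graded, with $t$ even and $A(t)=0$.

For a bordered diagram $\cH$, the same weights define a complex
$\CFK(\bX\cup\cH)$ over $\cR[t^{\pm1}]$. At $t=1$ it is the knot Floer
complex with a free basepoint. Modulo $\fm$ it is the hat complex with
twisted coefficients, whose invariance under Heegaard moves holds over
$\F[t^{\pm1}]$ and specializes to the usual invariance at $t=1$.

\begin{thm}[Pairing theorem]\label{thm:pairing}
For each admissible bordered diagram $\cH$ there is an
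$\cR[t^{\pm1}]$-linear homotopy equivalence
\[
\Pi_\cH\colon\cX\boxtimes\CFD(\cH)\to\CFK(\bX\cup\cH),
\]
homogeneous when $\cH$ represents an $n$-framed knot complement. Let
$F\colon\CFD(\cH)\to\CFD(\cH')$ be the map of a Heegaard move or of an
interior $1$-, $2$- or $3$-handle, and let $F'$ be the map of the same
operation on the closed diagrams. Then, at $t=1$,
\[
\Pi_{\cH'}\circ(\id\boxtimes F)\sim F'\circ\Pi_\cH .
\]
\end{thm}

For diagrams with one or two basepoints, the first statement is proved, also
with twisted coefficients, in \cite[Chapter 9 and Section 11.4]{LOT}. The
second is established in the proof of \cite[Theorem 2]{Guth}, from the
pairing theorem for triangles \cite[Proposition 5.35]{LOTII}; see also
\cite[Section 5]{HL}.

The triply pointed form is used in \cite{Kang,GK24}, and needs no further
analysis. Since $UV=0$, a domain of nonzero weight misses $p$ and at least
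one of $w,z$. Join that point to the region of $p$ by a tube. This turns
$\bX$ into a provincially admissible bordered diagram in the sense of
\cite{LOT}, and changes neither the holomorphic curves in the domain nor
their degenerations. So every moduli space that we count is one of those
treated in the cited proofs. The identities obtained from their ends hold
domain by domain, and our weights are multiplicative under addition of
domains.

We now replace $\cX$ by its bar resolution \cite[Chapter 2]{LOT}, a homotopy
equivalent differential $\cA$-module that is still free over
$\cR[t^{\pm1}]$. This does not affect Theorem~\ref{thm:pairing}, since
$\CFD(\cH)$ is bounded, and it makes $\cX\otimes_\cA-$ a dg functor on all
type D structures.

\begin{defn}
For a graded type D structure $N$, regard $\cX\otimes_\cA N$ as a complex of
free $\cR$-modules, forgetting the action of $t$. Let $\cG(N)$ be its
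$\fm$-adic completion, taken in each Alexander grading separately.
\end{defn}

This completion does not change finitely generated complexes. Its purpose is
the following form of Nakayama's lemma.

\begin{lem}\label{lem:nakayama}
A homogeneous chain map between complexes of free graded $\cR$-modules that
is a quasi-isomorphism modulo $\fm$ becomes a homotopy equivalence after
completion.
\end{lem}

\begin{proof}
Its cone is contractible modulo $\fm$. Lift a homogeneous contraction to a
map $s$. The nullhomotopic chain map $\partial s+s\partial$ is congruent to
the identity modulo $\fm$, so it is invertible on the completion.
\end{proof}

\subsection{The functor $\cG$ and concordances}

\begin{prop}\label{prop:geometry}
The complex $\cG(Q)$ is contractible. For each knot $K$ there is a
homogeneous homotopy equivalence
$\pi_K\colon\cG(\CFD(\KC))\to\CFK_\cR(K)$, and for every concordance $(Z,a)$
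from $K_0$ to $K_1$ we have
\[
\pi_{K_1}\circ\cG(F^D_{Z,a})\sim F^\cR_{Z,a}\circ\pi_{K_0}.
\]
\end{prop}

\begin{proof}
The quotient $Q/(1+T)$ has one generator $q$, with $\delta q=\rho_{23}q$. It
is the type D structure of the solid torus whose union with $\bX$ is
$S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$. This knot has an admissible
diagram without generators: take two disjoint parallel circles on a torus,
and stabilize at $p$. By Theorem~\ref{thm:pairing},
$(\cX/\fm\cX)\otimes_\cA Q/(1+T)$ is acyclic. So $1+T$ acts bijectively on
the homology of $(\cX/\fm\cX)\otimes_\cA Q$. That homology is a graded
$\F[T^{\pm1}]$-module with $A(T)=1$, and no nonzero homogeneous element of
such a module is in the image of $1+T$. Hence it vanishes, and $\cG(Q)$ is
contractible by Lemma~\ref{lem:nakayama}.

Let $\cH$ represent $\KC$. Replace $p$ by a small split unknot $O$, with two
basepoints in the region of $p$, weighted by $U$ and $V$. Since $UV=0$, the
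complex $\CFK(\bX\cup\cH)$ at $t=1$ is the link Floer complex of $K\sqcup O$
over $\cR$. Let $\epsilon$ be the link cobordism map that caps off $O$ with
a disk. Define $\pi_K$ by applying $\Pi_\cH$, setting $t=1$, applying
$\epsilon$, and completing.

By Theorem~\ref{thm:pairing}, at $t=1$ the map $\id\boxtimes F^D_{Z,a}$
corresponds to the composite of the closed handle maps. This composite is
the link cobordism map of the union of $Z$ with a thin tube traced out by
$O$ along a pushoff of $a$. Capping off $O$ after the tube or before it
gives isotopic decorated surfaces. The required relation follows from the
invariance and the composition law of \cite{ZemTQFT}.

By Lemma~\ref{lem:nakayama}, it remains to show that $\pi_K$ is a
quasi-isomorphism modulo $\fm$. This can be checked in any diagram for
$(K,p)$. Take a diagram for $K$, and add in the region of $w$ a small
$\alpha$-circle and a small $\beta$-circle around $p$, crossing at two
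points $y^+,y^-$. Modulo $\fm$, the only new contributions to the
differential are two bigons from $y^+$ to $y^-$, whose difference is the
generating periodic domain. So, up to a unit, the complex is
\[
\Cone\bigl(\widehat{\CFK}(K)[t^{\pm1}]\,y^+\xra{\,1+t\,}
\widehat{\CFK}(K)[t^{\pm1}]\,y^-\bigr).
\]
In this diagram $\epsilon$ takes the coefficient of $y^-$
\cite[Section 7]{ZemTQFT}. Setting $t=1$ and taking that coefficient is a
quasi-isomorphism from the cone to $\widehat{\CFK}(K)$.
\end{proof}

\subsection{The functor $\cG$ and the spiral}
Since $\cG(Q)$ is contractible, the inclusion $L(C)\subset N(C)$ induces a
homotopy equivalence $\cG L(C)\to\cG(N(C))$. With
Propositions~\ref{prop:model} and~\ref{prop:geometry}, this gives
\begin{equation}\label{eq:objects}
\cG L(C)\simeq C\qquad\text{for every knot complex }C.
\end{equation}
Two instances of \eqref{eq:objects} are enough to control $\cG L$ on
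morphisms.

\begin{prop}\label{prop:GL}
Let $C,C'$ be knot complexes.
\begin{enumerate}
\item The map $H_*\Hom_\cR(C,C')\to H_*\Hom_\cR(\cG L(C),\cG L(C'))$ induced
by $\cG L$ is an isomorphism.
\item There are homogeneous homotopy equivalences
$\sigma_C\colon C\to\cG L(C)$, all of the same degree, such that
$\cG L(f)\circ\sigma_C\sim\sigma_{C'}\circ f$ whenever $f$ is the reduction
of a chain map $\widetilde C\to\widetilde C'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=\cG(B)$. Besides its $\cR$-module structure, $E$ has a commuting
action of $\cR$ coming from $B$. Denote the operators of this second action
by $U'$ and $V'$. Then $\cG L(C)$ is the tensor product of $E$ with $C$ over
the second action.

For the unknot, \eqref{eq:objects} says that $E\simeq\cR$. The Alexander
grading forces $U'\sim b_1U$ and $V'\sim b_2V$ for some $b_1,b_2\in\F$. The
complex of the right-handed trefoil is the cone of
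$(U,V)\colon\cR\to\cR^2$, so $\cG L$ takes it to the cone of $(b_1U,b_2V)$.
By \eqref{eq:objects}, the homology of this cone has rank one after
inverting either $U$ or $V$. Hence $b_1=b_2=1$. This proves (1) for
$C=C'=\cR$, and the general case follows by induction on the bases.

For (2), let $\cK$ be the Koszul complex over the polynomial ring
$\cR[U',V']$, with generators $k_0,k_1,k_2,k_{12}$ and
\[
\partial k_1=(U+U')k_0,\qquad \partial k_2=(V+V')k_0,\qquad
\partial k_{12}=(V+V')k_1+(U+U')k_2 .
\]
The augmentation $\cK\to\cR$, which sets $U'=U$ and $V'=V$, is a homotopy
equivalence over $\cR$.

We define a homogeneous $\cR[U',V']$-linear chain map $\cK\to E$. Send $k_0$
to a cycle generating $H_*(E)\cong\cR$. Since $U'\sim U$ and $V'\sim V$, we
can choose images for $k_1$ and $k_2$. The image of $\partial k_{12}$ is
then a cycle of parity opposite to that of $H_*(E)$. It is therefore a
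boundary, and we can choose an image for $k_{12}$. The map $\cK\to E$ is an
isomorphism on homology between complexes homotopy equivalent to $\cR$, so
it is a homotopy equivalence over $\cR$.

Tensor both maps with $\widetilde C$ over $\F[U',V']$. We obtain
\[
C\longleftarrow\cK\otimes_{\F[U',V']}\widetilde C\longrightarrow\cG L(C).
\]
Both arrows are homotopy equivalences over $\cR$, by induction on the basis,
and both commute with chain maps $\widetilde C\to\widetilde C'$. Let
$\sigma_C$ be the inverse of the first followed by the second.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first prove the concordance formula, for arbitrary pairs of knots. For
each knot $K$, fix a knot complex $C$ and identify $\CFD(\KC)$ with $N(C)$
by Proposition~\ref{prop:model}.

\begin{thm}\label{thm:concordance}
For each knot $K$ there is a homotopy autoequivalence $\psi_K$ of $N(C)$,
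preserving the Alexander grading and the parity, such that
\[
\psi_{K_1}\circ F^D_{Z,a}\circ\psi_{K_0}^{-1}\sim\Omega(F^\cR_{Z,a})
\]
for every concordance $(Z,a)$ from $K_0$ to $K_1$, and for any choices made
in defining $F^D_{Z,a}$.
\end{thm}

\begin{proof}
We work with homotopy classes, and identify $\cG(N(C))$ with $\cG L(C)$. A
triple $(c,f,\gamma)$ restricts to $L(f)$ on $L(C)$, so
\[
\cG(\varphi)=\cG L(\res\varphi)
\]
for every class $\varphi$ of morphisms between cone models. By
\eqref{eq:even} and Proposition~\ref{prop:GL}(1), $\cG$ is injective on even
classes.

Write $\sigma_K=\sigma_C$. The homogeneous autoequivalence $\pi_K\sigma_K$
of $C$ is even and has Alexander degree zero, because $C/\fm C$ has finite,
odd dimension. The same then holds for $\sigma_K\pi_K$. By
Proposition~\ref{prop:GL}(1), we have $\sigma_K\pi_K=\cG L(u)$ for an even
unit $u\in\End_\cR(C)$ of Alexander degree zero. The elements
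$\loc(u^{\pm1})\in\cR$ have Alexander degree zero, so they lie in $\F$. Put
$\psi_K=\Omega(u)$. This class has inverse $\Omega(u^{-1})$, and
$\cG(\psi_K)=\sigma_K\pi_K$.

The map $F^\cR_{Z,a}$ is the reduction of a grading-preserving chain map
over $\F[U,V]$, and it induces isomorphisms on homology after inverting $U$
or $V$ \cite{ZemTQFT,ZemGr}. So it is even, and $\loc(F^\cR_{Z,a})=1$. By
Propositions~\ref{prop:geometry} and~\ref{prop:GL}(2),
\begin{align*}
\cG\bigl(\psi_{K_1}F^D_{Z,a}\psi_{K_0}^{-1}\bigr)
&=\sigma_{K_1}\pi_{K_1}\,\cG(F^D_{Z,a})\,\pi_{K_0}^{-1}\sigma_{K_0}^{-1}\\
&=\sigma_{K_1}F^\cR_{Z,a}\,\sigma_{K_0}^{-1}
=\cG L(F^\cR_{Z,a})=\cG\bigl(\Omega(F^\cR_{Z,a})\bigr).
\end{align*}
This class is nonzero and even. Since $F^D_{Z,a}$ has a definite parity, it
must be even too. The theorem follows from the injectivity of $\cG$ on even
classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
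The statements about $\theta_K$ and $\Omega$ are
Proposition~\ref{prop:algebra}. They are combinatorial: $\gamma$ is found by
linear algebra in finitely many Alexander gradings of $C^\infty$, and the
explicit cancellations of Proposition~\ref{prop:model} carry
$(c,f,\gamma)$ to the finite model. The statement about concordances is
Theorem~\ref{thm:concordance} with $K_0=K_1=K$, and $\psi_K$ is the
reparametrization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Y$ be the given bimodule. A handle decomposition of the complement of
$Z$ extends, by a product over the pattern complement, to one of the
complement of $P(Z)$. The bimodule version of the pairing theorem for
triangles \cite[Section 5]{LOTII} then identifies $F^D_{P(Z,a)}$ with
$\id_Y\boxtimes F^D_{Z,a}$. By Theorem~\ref{thm:A} for $K$, this map is
conjugate to $\id_Y\boxtimes\Omega(F^\cR_{Z,a})$, which is a computable
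endomorphism of a finite type D structure.

From that structure one recovers a knot complex $C'$ for $P(K)$
\cite[Theorem 2]{KWZ}. A finite search gives a homotopy equivalence with the
finite model of $N(C')$. Transport the endomorphism along it and apply
$\Omega^{-1}$. By Theorem~\ref{thm:A} for $P(K)$, the result is
$F^\cR_{P(Z,a)}$, conjugated by a unit of $\End^{ls}_\cR(C')$.
\end{proof}

\end{document}
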